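\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\texttt{CountSketch}}

\title{Robust Recovery from Turnstile Streams\\ at Polylogarithmic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sketch can recover an $s$-bit object, such as a list of heavy hitters or a low-rank matrix, in space proportional to $s$. We show that this remains true, up to polylogarithmic factors, on turnstile streams that adapt to all earlier outputs. We prove a robust Johnson--Lindenstrauss lemma: $s\cdot\poly(\log n,1/\eps)$ bits suffice to approximate the distances from the current vector to $2^s$ points, chosen anew by the adversary at each query. We also give a black-box reduction from robust recovery of a vector to robust estimation of a single number. As consequences we obtain the tail guarantee of \CS{} in $\Ot(k)$ space and polylogarithmic worst-case update time, and $(1+\eps)$-approximate rank-$k$ approximation in $\Ot((n+d)k/\eps)+\poly(k\log(nd)/\eps)$ bits. Both match the oblivious bounds up to logarithmic factors in the leading term. No cryptographic assumption or random oracle is used.
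\end{abstract}

\section{Introduction}

The usual analysis of a sketch bounds its failure probability on one vector and then takes a union bound. This requires the vectors to be independent of the sketch, which is false once earlier outputs influence later inputs. Cohen, Lyu, Nelson, Sarl\'os, Shechner and Stemmer~\cite{CLN22} studied the consequences for \CS{}~\cite{CCF02}, which finds the $\ell_2$-$k$-heavy hitters of a vector in $\Ot(k)$ space. They broke its standard estimator with a number of queries linear in the number of rows. They also designed a variant that withstands $m$ adaptive queries at size $\Ot(k\sqrt m)$, improving on the generic approach of~\cite{HKMMS20}. Quadratic-size attacks are now known against every estimator for \CS{}~\cite{CNSS23} and against every linear sketch for the $\ell_2$ norm~\cite{CS26}.

A streaming algorithm is not confined to one linear map, since it can start new sketches as updates arrive. Gribelyuk, Lin, Woodruff, Yu and Zhou~\cite{GLW26a} used this freedom to estimate $\|v\|_2^2$ robustly, under insertions and deletions, in $\poly(\log n,1/\eps)$ bits. They deduced a heavy hitters algorithm with space $\poly(k,\log n)$. Later work reached $\Ot(1/\eps^2)$ bits~\cite{GLL26}, and treated other moments and norms~\cite{GLW26b,CGMS26} and clustering~\cite{GJK26}.

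The norm estimators output one number. Many uses of sketching ask for a large object, selected from $2^s$ candidates, and rest on the fact that a union bound over the candidates costs only a factor $s$ in space. Adaptivity is a greater threat here, as each answer may expose $s$ bits about the sketch. One can test the candidates one at a time with a robust norm estimator. This makes the stream exponentially long in $s$, so every logarithmic factor in the space of the estimator becomes a factor of $s$. We ask whether that loss is necessary.

The setting is the following game. A vector $v\in\Z^n$ starts at $0$. In each round the adversary, who has seen all previous answers, does one of two things:
\begin{itemize}
\item It sends an update $(i,\Delta)$, which adds $\Delta$ to $v[i]$.
\item It sends a query about the current $v$, and receives the answer.
\end{itemize}
An algorithm is \emph{robust} if, for every adversary, all its answers are correct with high probability. This is the streaming form of the game in~\cite{CLN22}. A sequence of arbitrary query vectors fits it if each vector is presented as updates to the previous one.

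\subsection{Our Contributions}

We list the results and then outline the ideas. The number of rounds and all entries are polynomially bounded, and $\Ot$ hides polylogarithmic factors.

\begin{enumerate}
\item \textbf{A robust Johnson--Lindenstrauss lemma} (Theorem~\ref{thm:jl}). At each query the adversary names $2^s$ points, and we approximate the distances from $v$ to all of them within $1\pm\eps$. The space is $s\cdot\poly(\log n,1/\eps)$ bits. For a set of points fixed in advance, we find a $(1+\eps)$-nearest point in $\Ot(s/\eps^2)$ bits (Theorem~\ref{thm:model}), which is the size of an oblivious Johnson--Lindenstrauss sketch.

\item \textbf{A transfer theorem} (Theorem~\ref{thm:transfer}). Take any oblivious turnstile algorithm that recovers $v$, in some seminorm, with error proportional to a subadditive quantity $Y(v)$. Given a coarse robust estimate of $Y(v)$, we make it robust. Space, time and error grow by polylogarithmic factors, however large the output is.

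\item \textbf{Heavy hitters} (Theorem~\ref{thm:hh}). We maintain an explicit $O(k)$-sparse vector with the tail guarantee of \CS{}. The space is $\Ot(k)$, and the worst-case time per update, including maintenance of the output, is polylogarithmic. This replaces the factor $\sqrt m$ of~\cite{CLN22} by a polylogarithm for every polynomial $m$. It also gives $\ell_2/\ell_2$ sparse recovery in $\Ot(k/\eps)$ space.

\item \textbf{Low-rank approximation} (Theorem~\ref{thm:lra}). For an $n\times d$ matrix under entrywise updates, we output a $(1+\eps)$-approximate rank-$k$ approximation in $\Ot((n+d)k/\eps)+\poly(k\log(nd)/\eps)$ bits. The first term matches the oblivious upper and lower bounds~\cite{CW09,BWZ16} up to logarithmic factors. We know of no earlier robust turnstile algorithm with space nearly linear in $n+d$.
\end{enumerate}

For heavy hitters, space $\Ot(k)$ alone can also be derived from~\cite{GLL26}, by estimating $\|v\pm te_i\|_2$ for each of the $n$ keys in turn. What Theorem~\ref{thm:hh} adds is that the whole guarantee of \CS{} is kept, including its speed.

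\subsubsection{Distances through a chain of anchors}

We keep a chain of points $0=a_0,a_1,\dots,a_L$, which we call anchors. Each $a_j$ is an affine combination of recent vectors $v-y$, where $y$ is a queried point, and ``recent'' refers to a window that halves from one level to the next. Because the combinations are affine, the old part of the stream cancels in $a_j-a_{j-1}$, so a young sketch can measure this difference. We move $a_j$ whenever a small step toward or away from some $v-y$ brings it closer to $a_{j-1}$. When no step helps, $a_j-a_{j-1}$ is nearly orthogonal to $v-y-a_j$ for every $y$ at once, and Pythagoras' theorem gives all the distances. Each sketch takes part in only polylogarithmically many steps, and naming a step takes about $s$ bits. This is why the space is linear in $s$.

The idea of moving an iterate until a cross term is small, and of recursing on a tree over time, is due to~\cite{GLW26a}. Our version handles a whole list in one query and has no separate estimator to check. The union bound over the behaviors of a sketch is the computation paths technique of~\cite{BJWY22}. The answer has the form of a terminal embedding~\cite{NN19}: a combination of the given points, plus one extra coordinate.

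\subsubsection{Recovery through one tree for each scale}

The logarithmic method~\cite{BS80} writes $v$ as a sum of the net updates over a few dyadic intervals. Each interval can have its own sketch, read only once, so adaptivity does no harm. With deletions, however, the pieces can be far larger than their sum, and so can their errors. We therefore sort the queries by the approximate value of $Y(v)$ and run the logarithmic method within each class. Every piece is then the difference of two vectors no larger than a constant times the current one. To pass from error relative to $\|v\|_2$ to error relative to the tail, we subtract our own output from the stream and ask again. This is iterative hard thresholding~\cite{BD09,BCDH10}, and robustness is what permits the feedback.

\subsubsection{Alternatives and limitations}

Our algorithms draw new randomness during the stream and are not fixed linear sketches. Fixed linear sketches cannot give robust sparse recovery~\cite{HW13}, and deterministic algorithms need $\Omega(\sqrt n)$ space for $\ell_2$-heavy hitters~\cite{KPW21}. We have not optimized the logarithmic factors, or the dependence on $\eps$ in Theorem~\ref{thm:jl}. Theorems~\ref{thm:jl}, \ref{thm:model} and~\ref{thm:lra} scan their candidate sets, so for large sets they are efficient in space only.

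\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm. One parameter $N\ge16$ bounds the dimension, the number of rounds, and the absolute values of all updates and entries. Let $\Lambda=\lceil\log_2N\rceil$. The notation $\Ot$ hides $\Lambda^{O(1)}$, and a word has $O(\Lambda)$ bits. We take $\eps\in[1/N,1/2]$ and $s\le N$.

A robust algorithm must answer all queries correctly with probability at least $1-1/N$. The adversary has unlimited computing power and sees only the answers. The algorithm may toss fresh coins, and every coin it keeps counts toward its space. We often run a subroutine with $N^{O(1)}$ in place of $N$, which changes $\Lambda$ by a constant factor.

\begin{definition}[heavy hitter]
Let $\sigma_k(v)$ be the norm of $v$ after its $k$ entries of largest magnitude are set to zero. A key $i$ is an $\ell_2$-$k$-heavy hitter if $v[i]^2>\sigma_k(v)^2/k$.
\end{definition}

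\begin{remark}[composition]\label{rem:comp}
A robust subroutine with its own coins stays correct when its input depends on its own answers and on those of other subroutines, since the rest of the system is one more adversary. In particular we can query $v-y$, for any stored integer vector $y$, by sending the updates $-y$, querying, and sending $+y$. If a failure ever pushes a number out of its allowed range, we halt.
\end{remark}

\subsection{Oblivious sketches}

We use three known results.

\begin{fact}[\cite{AMS99}]\label{fact:ams}
For $\gamma,\beta\in(0,1)$ there is a random $\Phi\in\{\pm1\}^{r\times n}$ with $r=O(\gamma^{-2}\log(2/\beta))$ and a seed of $O(r\log n)$ bits, with the following property. Let $F(x)$ be the median of the means of the squared entries of $\Phi x$, taken in groups of size $O(\gamma^{-2})$. For each fixed $x\in\R^n$, we have $|F(x)-\|x\|^2|\le\gamma\|x\|^2$ with probability at least $1-\beta$. A column of $\Phi$ is computable in time $\Ot(r)$.
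\end{fact}

\begin{fact}[{\cite[Theorem 2.2]{CW09}}]\label{fact:cw}
Let $\Phi\in\{\pm1\}^{r\times n}$ have $r=\Theta(\alpha^{-2}\log(2/\beta))$ rows and $\Theta(\log(2/\beta))$-wise independent uniform entries. For fixed $u,w\in\R^n$, we have $|\langle\Phi u,\Phi w\rangle/r-\langle u,w\rangle|\le\alpha\|u\|\|w\|$ with probability at least $1-\beta$.
\end{fact}

\begin{fact}[\cite{CCF02,LNNT16}]\label{fact:hh}
For each $K\ge1$ and constant $c$ there is an oblivious turnstile algorithm with $O(K\Lambda)$ words, update time $\Ot(1)$, and initialization and query time $\Ot(K)$. On net input $w$ it returns an $O(K)$-sparse integer vector $\hat w$ with $\|w-\hat w\|_\infty\le\|w\|/\sqrt K$, with probability at least $1-N^{-c}$.
\end{fact}

In Fact~\ref{fact:hh}, the algorithm of~\cite{LNNT16} lists $O(K)$ keys that include all heavy ones, and \CS{} supplies their values.

\section{A Robust Distance Estimator}\label{sec:jl}

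A \emph{distance query} is a nonempty list $M$ of at most $2^s$ vectors in $\{-N,\dots,N\}^n$. The algorithm has read-only access to $M$ until it answers, and no access afterwards.

\begin{theorem}\label{thm:jl}
There is a robust algorithm with $(s+1)\cdot\poly(\Lambda/\eps)$ bits of space that answers each distance query $M$ with a number $h\ge0$ and a point $y^*$ such that
\begin{equation}\label{eq:jl}
\bigl|\,h+\|y^*-y\|^2-\|v-y\|^2\,\bigr|\le\eps\,(1+\|v-y\|^2)\qquad\text{for all }y\in M .
\end{equation}
The point $y^*$ is given as an affine combination of $\poly(\Lambda/\eps)$ members of $M$. If every list is $\{0\}$, each update and query takes $\poly(\Lambda/\eps)$ worst-case time.
\end{theorem}

Squared distances are integers, so \eqref{eq:jl} gives relative error $2\eps$ when $y\ne v$, and for small $\eps$ it detects $y=v$. The linear dependence on $s$ is necessary, because the answer identifies $v$ whenever $v\in M$.

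\subsection{The algorithm}

Let $L=\Lambda$, and let $\eta$ be the largest power of two that is at most $\eps/(4L)$. Set
\[
\gamma=\eta^2/3,\qquad \tau=\eta^2/2,\qquad G=1+\lceil\gamma^{-1}\ln(20N^3/\tau)\rceil .
\]
Level $j\in\{0,\dots,L\}$ has an anchor $a_j\in\R^n$, and its life is divided into \emph{epochs}. Level $0$ has $a_0=0$ and a single epoch, which begins with the stream. Whenever level $j-1$ begins an epoch, for $j\le L$, we draw a new independent sketch $\Phi_j$ from Fact~\ref{fact:ams}. It has accuracy $\gamma$ and a failure probability $\beta$ chosen in Lemma~\ref{lem:acc}. We write $F_j$ for its estimate. The anchors are stored only through sketches, as explained in Section~\ref{sec:store}.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textbf{Algorithm 1: answering query number $t\ge1$, with list $M=(y_1,y_2,\dots)$}

\smallskip
For $j=1,\dots,L$:
\begin{enumerate}
\item If $2^{L-j}$ divides $t-1$, or level $j-1$ began an epoch or made a step during this query, begin a new epoch of level $j$ and set $a_j\gets v-y_1$.
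\item While $F_j(a_j-a_{j-1})>\tau$ and there are $y\in M$ and $\theta\in\{\eta,-\eta\}$ such that the point $a'=a_j+\theta(v-y-a_j)$ satisfies
\[F_j(a'-a_{j-1})\le(1-\gamma)\,F_j(a_j-a_{j-1}),\]
make a \emph{step}: set $a_j\gets a'$ for the first such pair. If this would be step $G+1$ of the epoch, halt instead.
\item Set $h_j\gets F_j(a_j-a_{j-1})$.
\end{enumerate}
Return $h=\sum_jh_j$ and $y^*=v-a_L$.
}}
\end{center}

\section{Proofs for the Robust Distance Estimator}

\subsection{Proof overview of Theorem~\ref{thm:jl}}

We first check that the anchors can be stored in sketched form. We then show that each sketch affects the run through few bits, and so is accurate on every vector it measures. The last part is deterministic: accurate sketches imply that the algorithm never halts and that \eqref{eq:jl} holds.

\subsection{Storing the anchors}\label{sec:store}

Let $b_j$ be the value of $v$ when the current $\Phi_j$ was drawn, so $b_1=0$. We store the seed of $\Phi_j$ and the three vectors
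\[
\Phi_j(v-b_j),\qquad \Phi_j(a_{j-1}-b_j),\qquad \Phi_j(a_j-b_j).
\]
The first starts at zero and follows the updates. The second starts at $-\Phi_jy_1$, or at zero if $j=1$. The third is set to $\Phi_j(v-b_j)-\Phi_jy_1$ whenever level $j$ begins an epoch. This happens after each draw of $\Phi_j$ and before its first use. A step at level $j$ satisfies, for every $b$,
\[
a'-b=(1-\theta)(a_j-b)+\theta\bigl((v-b)-y\bigr).
\]
So it can be applied to the vectors stored for $\Phi_j$ and $\Phi_{j+1}$, and $F_j(a'-a_{j-1})$ can be computed from them and from $y$.

An anchor is obtained from an integer vector by at most $G$ steps, and $\eta$ is a power of two. Hence exact arithmetic needs only $\poly(\Lambda/\eps)$ bits per number. The same bound holds for each $h_j$, whatever the number of rows of $\Phi_j$.

Level $L$ begins an epoch at every query, with $v-a_L=y_1$. A step replaces $v-a_L$ by $(1-\theta)(v-a_L)+\theta y$. Thus $y^*$ is a known affine combination of at most $G+1$ members of $M$.

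\subsection{Every sketch is accurate}

Each time the condition in line~2 is evaluated, call $a_j-a_{j-1}$ and all the vectors $a'-a_{j-1}$ \emph{test vectors} of the current $\Phi_j$.

\begin{lemma}\label{lem:acc}
There is a choice of $\beta$ with $\log(1/\beta)\le(s+1)\poly(\Lambda/\eps)$ such that, with probability at least $1-1/N$, every sketch satisfies $|F_j(x)-\|x\|^2|\le\gamma\|x\|^2$ on all its test vectors $x$.
\end{lemma}

\begin{proof}
Assign an independent seed in advance to each of the at most $NL$ sketches that may be drawn, indexed by level and query number. Consider one of them, $\Phi$, at level $j$. Fix all other seeds and the coins of the adversary.

The sketch $\Phi$ is used during one epoch of level $j-1$. That epoch lies inside an aligned block of $2^{L-j+1}$ queries. During it, level $j$ begins one epoch at the outset, at most one more because of the divisibility rule, and at most one for each step of level $j-1$. So $\Phi$ serves at most $G+2$ epochs of level $j$, each with at most $G$ steps.

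The \emph{record} of $\Phi$ lists the following.
\begin{itemize}
\item For each step decided by $\Phi$: the query number, the index of $y$, and $\theta$.
\item For each query in which level $j$ began an epoch or made a step while using $\Phi$: the query number and $h_j$.
\item The query at which $\Phi$ caused a halt, if any.
\end{itemize}
In the remaining queries $a_{j-1}$ and $a_j$ do not move, so $h_j$ keeps its value. A record has $O(G^2)$ items, so there are at most $2^B$ possible records, where $B=(s+1)\poly(\Lambda/\eps)$.

The seed of $\Phi$ affects the rest of the game only through the recorded decisions and values. By induction on time, two seeds with the same record therefore produce the same updates, lists and anchors. Hence each possible record determines the set of test vectors of $\Phi$. This set has at most $V=N(G+1)(2^{s+1}+1)$ members.

The union of these sets over all records does not depend on the seed of $\Phi$. By Fact~\ref{fact:ams}, $\Phi$ errs on a member of the union with probability at most $2^BV\beta$. Take $\beta=(2^BVN^2L)^{-1}$ and sum over the sketches.
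\end{proof}

\subsection{Correctness given accuracy}

Assume the event of Lemma~\ref{lem:acc}.

\begin{lemma}\label{lem:orth}
Suppose the loop of level $j$ has ended in the current query. Let $y\in M$, $c=a_j-a_{j-1}$ and $w=v-y-a_j$. Then $2|\langle c,w\rangle|\le\eta\,(1+\|c\|^2+\|w\|^2)$.
\end{lemma}

\begin{proof}
If $F_j(c)\le\tau$, then $\|c\|\le\eta$, and $2|\langle c,w\rangle|\le2\eta\|w\|\le\eta(1+\|w\|^2)$. Otherwise no step is available. So for both $\theta=\pm\eta$,
\[
\|c+\theta w\|^2\ge\frac{(1-\gamma)^2}{1+\gamma}\|c\|^2\ge(1-\eta^2)\|c\|^2 .
\]
Expanding with the sign that makes $\theta\langle c,w\rangle\le0$ gives $2\eta|\langle c,w\rangle|\le\eta^2(\|c\|^2+\|w\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jl}]
Fix a query and $y\in M$. Once levels $1,\dots,j$ have been processed, define
\[
\Psi_j=1+\sum_{i\le j}\|a_i-a_{i-1}\|^2+\|v-y-a_j\|^2 .
\]
Thus $\Psi_0=1+\|v-y\|^2$. In the notation of Lemma~\ref{lem:orth}, $\Psi_{j-1}-\Psi_j=2\langle c,w\rangle$, so $|\Psi_{j-1}-\Psi_j|\le\eta\Psi_j$. Since $\eta L\le\eps/4$, it follows that
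\begin{equation}\label{eq:psi}
|\Psi_j-\Psi_0|\le(\eps/2)\,\Psi_0 .
\end{equation}

We claim that the algorithm never halts. When level $j$ begins an epoch, the levels before it have been processed. Applying \eqref{eq:psi} to $y_1$ gives
\[
\|a_j-a_{j-1}\|^2\le\Psi_{j-1}\le2(1+4N^3)\le10N^3 ,
\]
so $F_j(a_j-a_{j-1})\le20N^3$. Both $a_{j-1}$ and $\Phi_j$ stay fixed during the epoch. Each step requires $F_j(a_j-a_{j-1})>\tau$ and multiplies this quantity by at most $1-\gamma$. So there are at most $G$ steps.

At the end of the query $v-y-a_L=y^*-y$. Also $h$ differs from $\sum_i\|a_i-a_{i-1}\|^2$ by at most $\gamma\Psi_L\le(\eps/2)\Psi_0$. Together with \eqref{eq:psi} for $j=L$, this proves \eqref{eq:jl}.

There are $L$ live sketches, each with $(s+1)\poly(\Lambda/\eps)$ rows, which gives the space bound. An update evaluates one column of each. If $M=\{0\}$, a query draws at most $L$ seeds and evaluates the loop condition at most $L(G+1)$ times.
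\end{proof}

\begin{corollary}\label{cor:scale}
There is a robust algorithm with $\Ot(1)$ space and $\Ot(1)$ worst-case time per operation that returns a number $\lambda$, from a fixed set of $O(\Lambda)$ values, with $\|v\|\le\lambda\le4\|v\|$.
\end{corollary}

\begin{proof}
Use $\eps=1/8$ and $M=\{0\}$. If $v=0$ then $h\le1/8$. Otherwise $\frac34\|v\|^2\le h\le\frac54\|v\|^2$. Return $0$ if $h<1/2$, and otherwise the least power of two with $\lambda^2\ge2h$.
\end{proof}

\section{From Oblivious to Robust Recovery}

Let $X$ be a seminorm on $\R^n$. Let $Y:\Z^n\to[0,\infty)$ satisfy $Y(0)=0$ and $Y(u-w)\le Y(u)+Y(w)$.

\begin{theorem}\label{thm:transfer}
Suppose we are given two algorithms.
\begin{itemize}
\item An oblivious algorithm $\mathcal A$. On any fixed stream of at most $N$ updates, with entries bounded by $2N$ and net vector $w$, it describes a vector $\hat w$ with $X(w-\hat w)\le\alpha Y(w)$, except with probability $\beta$. It uses $S$ bits including its output, time $T_u$ per update, and time $T_q$ to initialize or answer.
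\item A robust algorithm $\mathcal S$ with failure probability $\delta$. It returns a number $\lambda$, from a fixed set of $R$ values, with $Y(v)\le\lambda\le D\cdot Y(v)$.
\end{itemize}
Then there is an algorithm that, against every adaptive adversary and except with probability $\delta+N\beta$, answers each query with a sum $\hat v$ of at most $\Lambda$ outputs of $\mathcal A$ such that
\[
X(v-\hat v)\le2\Lambda D\alpha\cdot Y(v).
\]
In addition to the cost of $\mathcal S$, it uses $O(R\Lambda(S+\Lambda))$ bits, time $O(R\Lambda T_u)$ per update, $O(\Lambda T_q)$ per query, and $O(R\Lambda T_q)$ to initialize.
\end{theorem}

\begin{proof}
Run $\mathcal S$ throughout, and let the \emph{class} of a query be the value $\lambda$ that $\mathcal S$ returns for it. Each class has its own copy of the following structure.

Number the queries of the class $1,2,\dots$. Let $u_i$ be the value of $v$ at query $i$, and let $u_0=0$. Let $2^{\ell(i)}$ be the largest power of two dividing $i$, and put $p(i)=i-2^{\ell(i)}$. An independent copy $\mathcal A_i$ receives all updates between queries $p(i)$ and $i$, where query $0$ means the start of the stream. Its net input is $w_i=u_i-u_{p(i)}$.

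Explicitly, we begin by starting $\mathcal A_{2^\ell}$ for $0\le\ell\le\Lambda$. At query $i$ we stop $\mathcal A_i$, store its output $\hat w_i$, and start $\mathcal A_{i+2^\ell}$ for all $\ell<\ell(i)$. We answer with
\[
\hat v=\sum_{j\in C(i)}\hat w_j,\qquad\text{where } C(i)=\{i,p(i),p(p(i)),\dots\}\setminus\{0\}.
\]
We have $|C(i)|\le\Lambda$ and $C(i+1)\subseteq C(i)\cup\{i+1\}$, so only the outputs indexed by $C(i)$ need to be kept. For each $\ell$, at most one copy $\mathcal A_j$ with $\ell(j)=\ell$ is running. This gives the space and time bounds.

Consider one copy of $\mathcal A$, and fix all coins other than its own. Nothing depends on its state until it is stopped. So whether it is stopped, and which stream it receives, are both fixed. Conditioned on being stopped, it thus fails with probability at most $\beta$. At most $N$ copies are stopped in any run, so some stopped copy fails with probability at most $N\beta$. By Remark~\ref{rem:comp}, $\mathcal S$ fails with probability at most $\delta$.

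Suppose nothing fails, and consider query $i$ of class $\lambda$. Every $u_j$ of this class has $Y(u_j)\le\lambda$. Hence $Y(w_j)\le2\lambda\le2D\cdot Y(v)$ for all $j\in C(i)$. The sum $\sum_{j\in C(i)}w_j$ telescopes to $u_i=v$, and so
\[
X(v-\hat v)\le\sum_{j\in C(i)}X(w_j-\hat w_j)\le2\Lambda D\alpha\cdot Y(v).\qedhere
\]
\end{proof}

For $Y=\|\cdot\|$, Corollary~\ref{cor:scale} supplies $\mathcal S$ with $D=4$ and $R=O(\Lambda)$. The polylogarithmic-space robust moment estimators of~\cite{GLW26b} supply it when $Y$ is the support size, $\|\cdot\|_p^p$ for $0<p<1$, or $\|\cdot\|_p$ for $1\le p\le2$.

\begin{corollary}\label{cor:lin}
Fix a set $\mathcal U\subset\R^n$ of at most $2^s$ vectors and $\alpha\in[1/N,1]$. There is a robust algorithm with $\Ot((s+1)/\alpha^2)$ bits that describes a vector $z$ with
\[
|\langle u,v-z\rangle|\le\alpha\|u\|\|v\|\qquad\text{for all }u\in\mathcal U .
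\]
Each entry of $z$ can be computed exactly within the same space.
\end{corollary}

\begin{proof}
Let $X(w)=\max|\langle u,w\rangle|/\|u\|$, over nonzero $u\in\mathcal U$. Let $\mathcal A$ store $\Phi w$ and the seed of $\Phi$, for the matrix of Fact~\ref{fact:cw} with accuracy $\alpha/(8\Lambda)$ and failure probability $2^{-s}N^{-3}$. These describe $\hat w=\Phi^\top\Phi w/r$. A union bound over $\mathcal U$ gives $X(w-\hat w)\le\alpha\|w\|/(8\Lambda)$ except with probability $N^{-3}$. Apply Theorem~\ref{thm:transfer}.
\end{proof}

\section{Robust Model Fitting}

So far the recovery error is proportional to $\|v\|$. The next lemma lets us replace $\|v\|$ by the distance from $v$ to a model $M$. It is the standard projection step of model-based recovery~\cite{BD09,BCDH10}.

\begin{lemma}\label{lem:iht}
Let $M\subset\R^n$ be closed, $\sigma=\min_{p\in M}\|v-p\|$, and $y\in M$. Suppose $z$ satisfies $|\langle u,v-y-z\rangle|\le\alpha\|u\|\|v-y\|$ for all $u\in M-M$. If $y'$ is a point of $M$ nearest to $y+z$, then $\|v-y'\|\le\sigma+2\alpha\|v-y\|$.
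\end{lemma}

\begin{proof}
Let $p$ attain $\sigma$, and let $e=y+z-v$. Expanding $\|v+e-y'\|^2\le\|v+e-p\|^2$ gives
\[
\|v-y'\|^2-\sigma^2\le2\langle e,y'-p\rangle\le2\alpha\|v-y\|\,\bigl(\|v-y'\|+\sigma\bigr).
\]
Divide by $\|v-y'\|+\sigma$. If this is zero, the claim is trivial.
\end{proof}

\begin{theorem}\label{thm:model}
Fix a nonempty set $M$ of at most $2^s$ vectors in $\{-N,\dots,N\}^n$, to which the algorithm has read-only access. There is a robust algorithm with $\Ot((s+1)/\eps^2)$ bits that answers each query with the index of some $y\in M$ such that $\|v-y\|\le(1+\eps)\min_{p\in M}\|v-p\|$.
\end{theorem}

\begin{proof}
Run Corollary~\ref{cor:lin} with $\mathcal U=M-M$ and $\alpha=\eps/6$. At a query, start from any $y\in M$ and repeat the following $4\Lambda$ times. Obtain $z$ for the vector $v-y$, as in Remark~\ref{rem:comp}. Then scan $M$ and replace $y$ by a point nearest to $y+z$. Distances are computed entry by entry, so only indices are stored.

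The initial distance is at most $N^2$. By Lemma~\ref{lem:iht}, the final distance is at most
\[
\frac{\sigma}{1-\eps/3}+(\eps/3)^{4\Lambda}N^2\le(1+\eps/2)\sigma+\eps/2 .
\]
All vectors are integral, so either $\sigma\ge1$, or $\sigma=0$ and the final distance is $0$.
\end{proof}

Instead of read-only access, a small-space procedure that computes the entries of a member from its index is enough. This covers block and tree sparsity, and tensors of low rank with factors on a grid. It also covers $k$-means with centers on a grid, for $n$ points in $d$ dimensions that are updated coordinate by coordinate. There $s=O(n\log k+kd\Lambda)$.

\section{Robust Heavy Hitters}

\begin{theorem}\label{thm:hh}
There is a robust algorithm that maintains an $O(k)$-sparse vector $\hat v$ such that, after every update,
\begin{equation}\label{eq:tail}
\|v-\hat v\|_\infty\le\sigma_k(v)/\sqrt k .
\end{equation}
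It uses $O(k\Lambda^5)+\Ot(1)$ words, initialization time $\Ot(k)$, and worst-case update time $\Ot(1)$. Any entry of $\hat v$ can be read in time $\Ot(1)$, and its support can be listed in time $\Ot(k)$.
\end{theorem}

By \eqref{eq:tail}, the support of $\hat v$ contains every $\ell_2$-$k$-heavy hitter. Even oblivious algorithms need $\Omega(k\log^2n)$ bits for this task when $k\le n^{1-\Omega(1)}$~\cite{JST11}.

\subsection{Query efficiency}

\begin{lemma}\label{lem:hhq}
There is a robust algorithm with the space, initialization time and update time of Theorem~\ref{thm:hh} that answers a query in time $\Ot(k)$ with a $5k$-sparse vector satisfying \eqref{eq:tail}.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:transfer} with $X=\|\cdot\|_\infty$ and $Y=\|\cdot\|$, using Corollary~\ref{cor:scale} and Fact~\ref{fact:hh} with $K=144k(8\Lambda)^2$. We get a robust subroutine with $O(k\Lambda^5)+\Ot(1)$ words and update time $\Ot(1)$. When its current vector is $x$, it returns in time $\Ot(k)$ an $\Ot(k)$-sparse integer vector $z$ with
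\begin{equation}\label{eq:peek}
\|x-z\|_\infty\le\|x\|/(12\sqrt k).
\end{equation}

Let $\sigma=\sigma_k(v)$. At a query, start with $y=0$ and repeat $\Lambda$ times: obtain $z$ for $x=v-y$, and replace $y$ by the $k$ largest entries of $y+z$. This is the iteration of Lemma~\ref{lem:iht} for the set $M$ of $k$-sparse vectors. A vector $u\in M-M$ has $\|u\|_1\le\sqrt{2k}\,\|u\|$, so \eqref{eq:peek} gives the hypothesis of the lemma with $\alpha=1/8$. Therefore $\|v-y\|\le2\|v\|$ throughout, and at the end
\[
\|v-y\|\le\tfrac43\sigma+4^{-\Lambda}\|v\|<\tfrac43\sigma+1 .
\]
Integrality gives $\|v-y\|\le3\sigma$, including when $\sigma=0$.

One more call yields $g=y+z$ with $\|v-g\|_\infty\le e$, where $e=\sigma/(4\sqrt k)$. Return the $5k$ largest entries of $g$. The $(5k+1)$-st largest magnitude in $v$ is at most $\sigma/(2\sqrt k)$. So a dropped key $i$ has $|g[i]|\le\sigma/(2\sqrt k)+e$, and hence $|v[i]|\le\sigma/(2\sqrt k)+2e=\sigma/\sqrt k$. A kept key has error at most $e$. In total the query makes $\Lambda+1$ calls and $O(k\Lambda)$ updates to the subroutine.
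\end{proof}

\subsection{Continuous reporting}

\begin{proof}[Proof of Theorem~\ref{thm:hh}]
Divide the stream into batches of $k$ updates, and let $v^{(b)}$ be the vector after $b$ batches. Run Lemma~\ref{lem:hhq} with $3k$ in place of $k$, one batch behind the stream. During batch $b+1$, feed it the stored batch $b$ and query it, which gives an approximation $g^{(b)}$ of $v^{(b)}$. This takes time $\Ot(k)$, which we spread evenly over the $k$ updates.

During batch $b+2$, the output is $\hat v=g^{(b)}+(v-v^{(b)})$. We keep it as the sum of three balanced search trees, holding $g^{(b)}$, the previous batch and the current batch. During the first two batches $\hat v=v$. Since $v$ and $v^{(b)}$ differ in at most $2k$ keys,
\[
\|v-\hat v\|_\infty=\|v^{(b)}-g^{(b)}\|_\infty\le\frac{\sigma_{3k}(v^{(b)})}{\sqrt{3k}}\le\frac{\sigma_k(v)}{\sqrt k}.
\]
The adversary learns nothing about the subroutine beyond its answers, so Lemma~\ref{lem:hhq} applies.
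\end{proof}

\begin{corollary}
The following are achievable robustly with worst-case update time $\Ot(1)$.
\begin{enumerate}
\item For $0<p\le2$, point queries with error $\eps\|v\|_p$, in space $\Ot(\eps^{-p})$.
\item For $2k\le n$, a $2k$-sparse $y$ with $\|v-y\|^2\le(1+10\eps)\sigma_k(v)^2$, in space and query time $\Ot(k/\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, take $k=\lceil\eps^{-p}\rceil$ and use $\sigma_k(v)/\sqrt k\le k^{-1/p}\|v\|_p$.

For the second part we follow~\cite{PW11}. Run Theorem~\ref{thm:hh} with parameter $\lceil k/\eps\rceil$, so that $e=\|v-\hat v\|_\infty$ satisfies $ke^2\le\eps\sigma_k(v)^2$. Let $y$ be the restriction of $\hat v$ to the set $S$ of its $2k$ largest entries. Let $T$ be the set of the $k$ largest entries of $v$. Put $q=|T\setminus S|\le k$, so that $|S\setminus T|=k+q$, and let $b=\min_{i\in S\setminus T}|v[i]|$. Each $i\in T\setminus S$ has $|v[i]|\le b+2e$. Hence
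\[
\|v-y\|^2-\sigma_k(v)^2\le2ke^2+q(b+2e)^2-(k+q)b^2\le2ke^2+k(4be+4e^2-b^2)\le10ke^2.\qedhere
\]
\end{proof}

\section{Robust Low-Rank Approximation}

The stream now updates the entries of a matrix $A\in\Z^{n\times d}$, with $nd\le N$. Let $A_k$ denote a best rank-$k$ approximation of $A$, and let $\sigma=\|A-A_k\|_F$.

\begin{theorem}\label{thm:lra}
There is a robust algorithm with $\Ot((n+d)k/\eps)+\poly(k\Lambda/\eps)$ bits that answers each query with a matrix $\tilde A$ of rank at most $k$, in factored form, such that
\[
\|A-\tilde A\|_F\le(1+\eps)\|A-A_k\|_F+1/N .
\]
\end{theorem}

Theorem~\ref{thm:model} alone would give $1/\eps^2$ in the leading term. To reach $1/\eps$ we first find small subspaces that contain a good solution. We then search within them using Theorem~\ref{thm:jl}, which allows the candidates to depend on earlier answers.

\begin{lemma}\label{lem:proj}
Let $P,Q$ be orthogonal projections with $\|(I-P)A\|_\op\le E$ and $\|A(I-Q)\|_\op\le E$. Then $W=(PAQ)_k$ satisfies $\|A-W\|_F^2\le\sigma^2+2kE^2$.
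\end{lemma}

\begin{proof}
We have $A^\top A=A^\top PA+A^\top(I-P)A$, and the last term has norm at most $E^2$. By Weyl's inequality, each squared singular value of $PA$ is at least the corresponding one of $A$ minus $E^2$. The same argument on the right applies to $PA$, as $\|PA(I-Q)\|_\op\le E$. Thus $\|W\|_F^2\ge\|A_k\|_F^2-2kE^2$. Finally $W=PWQ$, so $\langle A,W\rangle=\langle PAQ,W\rangle=\|W\|_F^2$, and $\|A-W\|_F^2=\|A\|_F^2-\|W\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lra}]
Let $K=\lceil300k/\eps\rceil$ and $\xi=N^{-3}$. Let $M_r$ be the set of products $UV^\top$, with $U\in\R^{n\times r}$ and $V\in\R^{d\times r}$, whose factors have entries that are multiples of $N^{-c}$ of magnitude at most $N^c$. Here $c$ is a large constant. For $r\le N$, rounding a singular value decomposition shows that every matrix of rank at most $r$ and Frobenius norm at most $N^3$ is within Frobenius distance $\xi$ of $M_r$. Also $\log|M_r|=O((n+d)r\Lambda)$.

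If $K>\min(n,d)$, store $A$ and search $M_k$ directly. Otherwise run three independent robust subroutines, each on the stream scaled so that its candidates are integral. A query has three stages.

\medskip\noindent\emph{Stage 1: a constant-factor approximation.}
Theorem~\ref{thm:model}, with the set $M_k$ and accuracy $1/2$, returns $B\in M_k$ such that $\rho=\|A-B\|_F$ satisfies $\rho\le2(\sigma+\xi)$. The space is $\Ot((n+d)k)$.

\medskip\noindent\emph{Stage 2: the subspaces.}
Let $\mathcal U$ consist of all $xy^\top$, for nonzero $x\in\{-N,\dots,N\}^n$ and $y\in\{-N,\dots,N\}^d$. Define $X(H)=\max|x^\top Hy|/(\|x\|\|y\|)$ over these pairs. Every unit vector is within $1/4$ of the normalization of such an integer vector, so
\[
\tfrac12\|H\|_\op\le X(H)\le\|H\|_\op .
\]
Apply Corollary~\ref{cor:lin} to $A-B$ with $\alpha=K^{-1/2}$. It returns $Z$ with $X(A-B-Z)\le\rho/\sqrt K$, in space $\Ot((n+d)K)$.

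By exhaustive search, find $C\in M_K$ that minimizes $X(Z-C)$. The best rank-$K$ approximation of $A-B$ has operator-norm error at most $\rho/\sqrt K$. Comparing $C$ with a rounding of it gives $X(Z-C)\le2\rho/\sqrt K+\xi$. Therefore
\[
E:=\|A-B-C\|_\op\le6\rho/\sqrt K+2\xi\le12\sigma/\sqrt K+14\xi ,
\]
and so $\sqrt{2k}\,E\le\sqrt\eps\,\sigma+20\sqrt k\,\xi$.

Concatenate the left factors of $B$ and $C$ into $U$, and the right factors into $V$. Each has $r=k+K$ columns. Let $P$ and $Q$ project onto their column spaces. Since $B+C=P(B+C)=(B+C)Q$, Lemma~\ref{lem:proj} applies, and $W=(PAQ)_k$ satisfies
\[
\|A-W\|_F\le(1+\eps/2)\sigma+20\sqrt k\,\xi .
\]

\medskip\noindent\emph{Stage 3: the search.}
The nonzero eigenvalues of an integer positive semidefinite matrix have product at least $1$. Applied to $N^{2c}U^\top U$ and $N^{2c}V^\top V$, this shows that the nonzero singular values of $U$ and $V$ are at least $N^{-O(r)}$. Hence $W=UH_1H_2^\top V^\top$ for some $r\times k$ matrices $H_1,H_2$ with entries of magnitude $N^{O(r)}$.

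Let $M$ be the list of all $UH_1H_2^\top V^\top$ in which the entries of $H_1$ and $H_2$ are multiples of $N^{-c'r}$ of magnitude at most $N^{c'r}$. For a large constant $c'$, some member is within $\xi$ of $W$. We have $\log|M|=O(r^2k\Lambda)$, and the entries of a member are computable from its index and the stored $U,V$. Scaling by a fixed factor $N^{O(r)}\ge1/\xi$ makes all members integral.

Submit $M$ to the algorithm of Theorem~\ref{thm:jl}, run with accuracy $\eps/8$ and with $N^{O(r)}$ in place of $N$. Its space is $\poly(k\Lambda/\eps)$. Return the member $\tilde A$ of least estimated distance, as the factors $U,H_1,H_2,V$. By \eqref{eq:jl},
\[
\|A-\tilde A\|_F\le(1+\eps/4)\bigl(\|A-W\|_F+2\xi\bigr)\le(1+\eps)\sigma+25\sqrt k\,\xi\le(1+\eps)\sigma+1/N .
\]
By Remark~\ref{rem:comp}, the three subroutines are simultaneously correct with the required probability.
\end{proof}

\end{document}
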